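\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\La}{\Lambda}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}
\title[The Calabi-Yau property of a Legendrian sphere]{A short proof of the Calabi-Yau property for the Chekanov-Eliashberg algebra of a Legendrian sphere}
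\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Legout showed that a horizontally displaceable Legendrian $n$-sphere in the contactisation of a Liouville manifold has an $(n+1)$-Calabi-Yau Chekanov-Eliashberg algebra. We give a shorter proof, using only the ordinary contact homology of a $2$-copy. The only pseudo-holomorphic discs that we need to identify are thin discs along gradient flow lines. The rest of the structure, including the self-duality of the Calabi-Yau isomorphism, is forced by algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(P,\beta)$ be a Liouville manifold of dimension $2n\geq2$ and let $Y=P\times\R$ be its contactisation. The Reeb chords of a closed Legendrian $\La\subset Y$ generate a differential graded algebra (DGA) $\Ac=\Ac(\La)$, the Chekanov-Eliashberg algebra, or C-E algebra \cite{Che,E,EES}. Our conventions are those of \cite{Leg}: the coefficients are $\Z_2$, and both $c_1(P)$ and the Maslov number of $\La$ vanish, so that $\Ac$ is $\Z$-graded. One calls $\La$ \textit{horizontally displaceable} if a Hamiltonian isotopy of $P$ moves the projection of $\La$ off itself.

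For such Legendrians the linearisations of $\Ac$ obey a duality, found by Sabloff for knots \cite{Sab} and extended in \cite{EESa,BCh}. Legout lifted this duality to the algebra itself. It then compares the diagonal bimodule $\Ac$ with the inverse dualizing bimodule $\Ac^!=\RHom_{\Ac-\Ac}(\Ac,\Ac\otimes\Ac)$.

\begin{teo}[{\cite[Theorem 1.1]{Leg}}]\label{teo:main}
The C-E algebra $\Ac$ of a horizontally displaceable Legendrian sphere $\La\subset Y$ is $(n+1)$-Calabi-Yau. That is, $\Ac$ is homologically smooth, and there is a quasi-isomorphism of DG-bimodules $\phi:\Ac\to\Ac^![-n-1]$ with $\phi\simeq\phi^![-n-1]$.
\end{teo}

Related structures are known for wrapped Fukaya categories \cite{Gan} and for augmentation categories of knots \cite{MS}. The purpose of this paper is to simplify the proof of Theorem \ref{teo:main}.

The proof in \cite{Leg} has three parts. First, a Rabinowitz bimodule is built in the symplectisation from discs with one or two positive punctures, and its acyclicity is obtained by extending \cite{L2}. Next, the Rabinowitz bimodule of a $2$-copy of $\La$ is cut into two halves. These are identified with $\Ac$ and $\Ac^!$ by matching their differentials with the disc counts of $\La$. Finally, self-duality is proved by comparing moduli spaces of discs with two positive punctures and by studying an evaluation map.

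We keep Legout's idea of cutting the complex of a $2$-copy between its two Morse chords, and replace each of the three parts.
\begin{enumerate}
\item We place the second copy far above the first, as in \cite{EESa}. The mixed chords then span a subcomplex of the ordinary C-E algebra of the link. As observed by Dimitroglou Rizell and Golovko \cite{DRG}, it is acyclic by the usual invariance theorem. No Rabinowitz theory is needed.
\item We do not compute the differential between non-Morse chords. A bimodule differential with $dx=0$ and $d\hat a=ax+xa+(\text{terms without }x)$ is determined by these terms, and always resolves the diagonal (Lemma \ref{lem:forced}). This one lemma identifies both halves.
\item We never examine the discs that define $\phi$. By a result of Van den Bergh \cite[Appendix C]{VdB}, self-duality is automatic. We include a short proof (Lemma \ref{lem:sym}).
\end{enumerate}

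Besides the definition and invariance of Legendrian contact homology, the only geometric input is the description of discs with a Morse puncture in \cite[Theorem 3.6]{EESa}, on which \cite{Leg} also relies. No result of \cite{Leg} or \cite{L2} is used. The $A_\infty$ operations of \cite[Section 7]{Leg} are a separate result, which we do not treat.

\section{Background on DG-bimodules}\label{sec:alg}

Differentials have degree $1$, and passing from $B$ to $B[k]$ adds $k$ to all degrees. Let $(\Ac,\partial)$ be a DGA over $\Z_2$. A DG-bimodule is \textit{semifree} if it has an exhaustive filtration $0=F_0\subset F_1\subset\cdots$ whose quotients are sums of shifts of $\Ac\otimes\Ac$. It is \textit{finite semifree} if it has a finite bimodule basis $e_1,\dots,e_k$ such that $de_i$ involves only the $e_j$ with $j<i$.

We use the following standard facts \cite[\S6]{FHT}. If $B$ is semifree, composition with a quasi-isomorphism $C\to C'$ is a bijection from homotopy classes of maps $B\to C$ to homotopy classes of maps $B\to C'$. In particular, a quasi-isomorphism between semifree bimodules is a homotopy equivalence. Also, $-\otimes_\Ac B$ preserves quasi-isomorphisms.

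For $B$ finite semifree, let $B^\vee=\Hom_{\Ac-\Ac}(B,\Ac\otimes\Ac)$. Writing $\xi(b)=\xi'(b)\otimes\xi''(b)$, with summation understood, our conventions are
\[
\xi(\bv b\bw)=\bv\xi'(b)\otimes\xi''(b)\bw,\qquad(\bv\xi\bw)(b)=\xi'(b)\bw\otimes\bv\xi''(b).
\]
The dual basis $\{e_i^*\}$ of $B^\vee$ has degrees $|e_i^*|=-|e_i|$, and
\begin{equation}\label{eq:dual}
\text{each term }\bv e_j\bw\text{ of }de_i\text{ gives a term }\bw e_i^*\bv\text{ of }de_j^*.
\end{equation}
The same rule describes the transpose $\psi^\vee$ of a bimodule map $\psi$. Thus $B^\vee$ is finite semifree, $B^{\vee\vee}=B$ and $B[k]^\vee=B^\vee[-k]$.

\begin{defi}[\cite{Gin}]
A DGA $\Ac$ is \textit{homologically smooth} if its diagonal bimodule is quasi-isomorphic to a summand of a finite semifree bimodule. It is $m$-\textit{Calabi-Yau} if, in addition, there is an isomorphism $\phi:\Ac\to\Ac^![-m]$ in the derived category of bimodules with $\phi\simeq\phi^![-m]$.
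\end{defi}

Suppose that $R\to\Ac$ is a finite semifree resolution, that is, a quasi-isomorphism with $R$ finite semifree. Then $\Ac$ is homologically smooth and $R^\vee$ represents $\Ac^!$. The Calabi-Yau condition asks for a quasi-isomorphism $\phi:R\to R^\vee[-m]$ homotopic to $\phi^\vee[-m]$.

\begin{rem}\label{rem:inv}
Such a pair $(R,\phi)$ is carried along any quasi-isomorphism of DGAs $\Ac\to\Ac'$ by the functor $\Ac'\otimes_\Ac-\otimes_\Ac\Ac'$, which commutes with $^\vee$ and preserves homotopies. Stable tame isomorphic DGAs admit quasi-isomorphisms in both directions. So the existence of $(R,\phi)$ depends only on the stable tame isomorphism class.
\end{rem}

\subsection{Recognising a resolution of the diagonal}
Assume that $\Ac$, as a graded algebra, is free on a finite set $\Rc$. Let $\Omega$ be the free graded bimodule on symbols $\hat a$ of degree $|a|-1$, for $a\in\Rc$. Let $\Ac x\Ac$ be free on a symbol $x$ of degree $0$. Define bimodule maps by $\delta(\hat a)=ax+xa$ and $\mu(x)=1$. The sequence
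\begin{equation}\label{eq:ses}
0\longrightarrow\Omega\xrightarrow{\ \delta\ }\Ac x\Ac\xrightarrow{\ \mu\ }\Ac\longrightarrow0
\end{equation}
is exact. This is classical, see \cite{CQ} and \cite[Section 3.6]{Kel}. Indeed, \eqref{eq:ses} is a direct sum indexed by the words $a_1\cdots a_k$. In such a word there are $k$ places for a hat and $k+1$ places to insert $x$. The corresponding summand is the augmented chain complex of a segment divided into $k$ edges.

\begin{lem}\label{lem:forced}
There is at most one differential $d$ making $R=\Omega\oplus\Ac x\Ac$ a DG-bimodule with
\begin{equation}\label{eq:shape}
dx=0,\qquad d\hat a\in ax+xa+\Omega\quad\text{for all }a\in\Rc.
\end{equation}
For such a $d$, the map $\pi:R\to\Ac$ equal to $0$ on $\Omega$ and to $\mu$ on $\Ac x\Ac$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
On $\Ac x\Ac$ the differential is the one induced by $\partial$, which we also denote by $\partial$. On $\Omega$ we have $d=d_\Omega+\delta$ for some $d_\Omega:\Omega\to\Omega$. The equation $d^2=0$ gives $\delta d_\Omega=\partial\delta$. Since $\delta$ is injective, this determines $d_\Omega$.

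By \eqref{eq:ses}, $\pi$ is a surjective chain map with kernel $\Omega\oplus\delta(\Omega)$. Let $\omega+\delta\omega'$ be a cycle in this kernel. Then $\delta\omega=\partial\delta\omega'=\delta d_\Omega\omega'$, so $\omega=d_\Omega\omega'$ and the cycle equals $d\omega'$. Hence the kernel is acyclic.
\end{proof}

\subsection{Self-duality is automatic}

\begin{lem}[{Van den Bergh \cite[Appendix C]{VdB}}]\label{lem:sym}
Let $\pi:R\to\Ac$ be a finite semifree resolution. Every quasi-isomorphism $\phi:R\to R^\vee[-m]$ is homotopic to $\phi^\vee[-m]$.
\end{lem}

\begin{proof}
We omit shifts. Let $\psi:R^\vee\to R$ be a homotopy inverse of $\phi$. Then $\psi^\vee$ is a homotopy inverse of $\phi^\vee$, so it suffices to show that $\psi\simeq\psi^\vee$.

For a bimodule $B$, let $B_\natural$ be its quotient by the span of the elements $\bv b+b\bv$. Consider the chain map
\[
(R\otimes_\Ac R)_\natural\longrightarrow\Hom_{\Ac-\Ac}(R^\vee,R),\qquad[r\otimes s]\longmapsto\big(\xi\mapsto\xi''(r)\,s\,\xi'(r)\big).
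\]
It takes $[e_i\otimes\bv e_j\bw]$ to the map which sends $e_i^*$ to $\bv e_j\bw$ and the other generators to $0$. It is therefore an isomorphism. The transpose of this last map corresponds to $[e_j\otimes\bw e_i\bv]=[\bv e_j\bw\otimes e_i]$. So transposition corresponds to the flip $\tau[r\otimes s]=[s\otimes r]$, and we must show that $\tau$ is the identity in homology.

The bimodule $R\otimes_\Ac R$ is semifree. Indeed, it has a finite filtration whose quotients are shifts of $\Ac\otimes\Ac\otimes\Ac$, in which the middle factor is just a complex of vector spaces. The maps
\[
p=\pi\otimes\id,\quad q=\id\otimes\pi\ :\ R\otimes_\Ac R\longrightarrow R
\]
satisfy $\pi p=\pi q$, so they are homotopic as bimodule maps. Moreover $p$ is a quasi-isomorphism, hence a homotopy equivalence. It follows that $p_\natural$ and $q_\natural$ induce the same isomorphism in homology. Since $q_\natural=p_\natural\circ\tau$, the flip induces the identity.
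\end{proof}

\section{Moduli spaces and the Chekanov-Eliashberg DGA}\label{sec:CE}

We recall the setting of \cite{EES}. The contact form on $Y$ is $dz-\beta$, and $\Pi:Y\to P$ is the projection. For a generic closed Legendrian $\La$, the set $\Rc(\La)$ of Reeb chords is finite and is identified with the set of double points of $\Pi(\La)$. A chord $a$ has endpoints $a^\pm\in\La$, length $\ell(a)>0$ and degree $|a|=1-\CZ(a)$. Lengths and degrees are extended additively to words.

Fix a generic compatible almost complex structure $J$ on $P$. Let $\cM(a;\bb)$ be the moduli space of non-constant $J$-holomorphic discs with boundary on $\Pi(\La)$, a positive puncture at $a$, and negative punctures spelling the word $\bb$ counterclockwise. It is a manifold of dimension
\begin{equation}\label{eq:dim}
|\bb|-|a|-1,
\end{equation}
so it is empty when this number is negative. By Stokes' theorem it is also empty unless
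\begin{equation}\label{eq:action}
\ell(a)>\ell(\bb).
\end{equation}

We will also meet constant discs at a double point $a$. The boundary changes sheet at every puncture, so the signs of the punctures alternate. A constant disc with one positive puncture is therefore a strip with $\bb=a$. One of its sides lifts to $a^+$ and the other to $a^-$. Its formal dimension \eqref{eq:dim} is $-1$.

The C-E algebra $\Ac(\La)$ is the free unital $\Z_2$-algebra on $\Rc(\La)$, with differential
\[
\partial a=\sum_{|\bb|=|a|+1}\#\cM(a;\bb)\,\bb.
\]
By \cite{DR}, this agrees with the count in the symplectisation used in \cite{Leg}.

\begin{teo}[{\cite[Theorem 1.1]{EES}}]\label{teo:EES}
We have $\partial^2=0$. Up to stable tame isomorphism, $\Ac(\La)$ is independent of $J$ and invariant under Legendrian isotopy.
\end{teo}

\section{The DG-bimodule of mixed chords}\label{sec:mixed}

Let $\La_0\cup\La_1$ be a generic Legendrian link, and write $(\Ac_i,\partial_i)$ for the C-E algebra of $\La_i$. Assume that $\La_1$ lies \textit{above} $\La_0$, meaning that $\min z|_{\La_1}>\max z|_{\La_0}$. Then all mixed chords go from $\La_0$ to $\La_1$.

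Follow the boundary of a disc with one positive puncture. If this puncture is pure, the disc has no mixed puncture. If it is mixed, the disc has exactly one mixed negative puncture, preceded by chords of $\La_1$ and followed by chords of $\La_0$. So the words $\bv e\bw$, with $e$ a mixed chord, $\bv\in\Ac_1$ and $\bw\in\Ac_0$, span a subcomplex
\[
(C(\La_0,\La_1),d)\subset\Ac(\La_0\cup\La_1).
\]
It is a DG $\Ac_1-\Ac_0$-bimodule. By \eqref{eq:action} it is finite semifree, with the mixed chords ordered by length as a basis. Translating $\La_1$ upwards does not change it.

The stable tame isomorphisms of Theorem \ref{teo:EES} respect the components on which chords begin and end; this is the link grading of \cite{Mis}. The invariance theorem thus has the following standard form.

\begin{teo}[{\cite[Section 2.4]{EES}, see \cite[Section 2]{DRG}}]\label{teo:link}
The homology of $C(\La_0,\La_1)$ is independent of $J$, and is invariant under Legendrian isotopies during which $\La_1$ stays above $\La_0$.
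\end{teo}

\begin{prop}[{\cite[Section 2]{DRG}}]\label{prop:acyclic}
If a Hamiltonian isotopy $\varphi_t$ of $P$ satisfies $\varphi_1(\Pi(\La_1))\cap\Pi(\La_0)=\emptyset$, then $C(\La_0,\La_1)$ is acyclic.
\end{prop}

\begin{proof}
Write $\varphi_t^*\beta-\beta=dh_t$ with $h_0=0$. The maps $(p,z)\mapsto(\varphi_t(p),z+h_t(p))$ preserve the contact form; apply them to $\La_1$. The functions $h_t$ are uniformly bounded on $\Pi(\La_1)$. So, after an initial upward translation, $\La_1$ stays above $\La_0$ throughout. At $t=1$ there are no mixed chords, and Theorem \ref{teo:link} applies.
\end{proof}

\section{The Calabi-Yau structure}\label{sec:CY}

From now on $\La$ is a Legendrian $n$-sphere, $\Rc=\Rc(\La)$ and $\Ac=\Ac(\La)$. To prove Theorem \ref{teo:main} we compute a few terms of the differential of a $2$-copy of $\La$. These terms exhibit its bimodule of mixed chords as an extension of a resolution of $\Ac$ by the dual resolution. Acyclicity then makes the connecting map a quasi-isomorphism. By Theorem \ref{teo:EES} and Remark \ref{rem:inv}, we are free to perturb $\La$ and to choose $J$.

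\subsection{The $2$-copy}
Let $f:\La\to\R$ be a small Morse function whose only critical points are a minimum $x$ and a maximum $y$, neither of them an endpoint of a chord. Put $\La_0=\La$. Let $\La_1$ be the $1$-jet of $f$ in a standard neighbourhood of $\La$, translated upwards by a large constant $s$. The chords of $\La_1$ correspond to those of $\La$, so $\Ac_1$ and $\Ac_0=\Ac$ have the same underlying graded algebra.

Each $a\in\Rc$ gives two mixed chords $\hat a$ and $\check a$. Each critical point gives one mixed chord, which we denote by the same letter. There are no others. Their lengths and degrees are as follows \cite[Section 3.1]{EESa}:
\[
\begin{array}{c|cccc}
\text{chord}&\hat a&y&x&\check a\\ \hline
\text{length}&\approx s+\ell(a)&s+f(y)&s+f(x)&\approx s-\ell(a)\\
\text{degree}&|a|-1&-n&0&1-n-|a|
\end{array}
\]
Here we have reversed the sign of the grading of \cite{EESa} and normalised it so that $|x|=0$. We take $f$ so small that
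\begin{equation}\label{eq:order}
\ell(\hat a)>\ell(y)>\ell(x)>\ell(\check a)\quad\text{for all }a\in\Rc,
\end{equation}
and that $\ell(y)-\ell(x)$ is less than the length of every pure chord.

Fix a metric on $\La$. A \textit{generalised disc} of type $(a;\bv,\bw)$ consists of:
\begin{itemize}
\item a possibly constant disc $u$ with boundary on $\Pi(\La)$, a positive puncture at $a$, and negative punctures spelling $\bv\bw$;
\item a junction point on the boundary arc of the domain that separates $\bv$ from $\bw$;
\item a half-infinite negative gradient flow line of $f$, which either runs from the image in $\La$ of the junction point \textit{to} a critical point $c$, or runs \textit{from} $c$ to that image.
\end{itemize}
Generalised discs are taken up to reparametrisation. Write $\dim u$ for the formal dimension \eqref{eq:dim}. A generalised disc to $c$ is \textit{rigid} if $\dim u+1=\ind c$. A generalised disc from $c$ is \textit{rigid} if $\dim u+1=n-\ind c$.

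\begin{teo}[{\cite[Theorem 3.6, parts (3) and (4)]{EESa}}]\label{teo:morse}
After a small Legendrian isotopy of $\La$, one can choose a generic $J$, a metric, and an arbitrarily small $f$ as above, such that the following holds in $C(\La_0,\La_1)$ for all critical points $c,c'$. All counts are modulo $2$.
\begin{enumerate}
\item The coefficient of $\bv c\bw$ in $d\hat a$ counts the rigid generalised discs of type $(a;\bv,\bw)$ to $c$.
\item The coefficient of $\bw\check a\bv$ in $dc$ counts the rigid generalised discs of type $(a;\bv,\bw)$ from $c$.
\item The coefficient of $c'$ in $dc$ counts the rigid negative gradient flow lines from $c$ to $c'$.
\end{enumerate}
\end{teo}

We fix such choices and write $C=C(\La_0,\La_1)$.

\subsection{The bimodules $N$ and $C/N$}
Let $K\subset C$ be the graded sub-bimodule generated by the chords $\check a$, and let $N$ be the one generated by $K$ and $y$. In the notation of Section \ref{sec:alg}, we have $C=\Omega\oplus\Ac x\Ac\oplus N$ as graded bimodules. Parts (2) and (3) of the next lemma correspond to \cite[Lemma 6.1]{Leg}, and are derived from Theorem \ref{teo:morse} in the same way.

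\begin{lem}\label{lem:thin}
For every $a\in\Rc$:
\begin{enumerate}
\item $d\check a\in K$ and $dx\in K$;
\item $d\hat a\in ax+xa+\Omega+N$;
\item $dy=\sum_{b\in\Rc}(b\check b+\check bb)$.
\end{enumerate}
Moreover $\partial_1=\partial_0$, so $C$ is a DG $\Ac$-bimodule.
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:action} and \eqref{eq:order}.

A generalised disc to $x$, or from $y$, is rigid exactly when $\dim u=-1$. This means that $u$ is the constant strip at some chord $a$. Up to translation of the strip there are two junction points, one on each side. Their types are $(a;a,1)$ and $(a;1,a)$, where $1$ is the empty word. Their images are the two endpoints of $a$, which are not critical. Each endpoint lies on a unique flow line, and this line comes from $y$ and goes to $x$. So for each $a$ there is exactly one rigid generalised disc to $x$, and exactly one from $y$, of each of these two types, and there are no others. By Theorem \ref{teo:morse}, the component of $d\hat a$ in $\Ac x\Ac$ is $ax+xa$, and the component of $dy$ in $K$ is $\sum_b(b\check b+\check bb)$. This proves (2).

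By \eqref{eq:action} and the choice of $f$, the only other possible term of $dy$ is $x$, with no pure letters. There is no rigid flow line from $y$ to $x$ if $n\geq2$, and there are two if $n=1$. This proves (3).

Finally, let $\omega$ be the component of $d\hat a$ in $\Omega$. By (1)--(3), the component of $d^2\hat a=0$ in $\Ac x\Ac$ reads
\[
(\partial_1a)x+x(\partial_0a)+\delta\omega=0.
\]
Applying $\mu$ gives $\partial_1a=\partial_0a$.
\end{proof}

\begin{prop}\label{prop:halves}
The sub-bimodule $N$ is closed under $d$. The quotient $R=C/N$ is a finite semifree resolution of $\Ac$, and $N\cong R^\vee[-n]$ as DG-bimodules.
\end{prop}

\begin{proof}
By Lemma \ref{lem:thin}, $N$ is closed under $d$ and the differential of $R=\Omega\oplus\Ac x\Ac$ satisfies \eqref{eq:shape}. Both $N$ and $R$ are finite semifree, since their bases are subsets of the ordered basis of $C$. By Lemma \ref{lem:forced}, $R$ resolves $\Ac$.

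The bimodule $N^\vee[-n]$ has generators $y^*$ of degree $0$ and $\check a^*$ of degree $|a|-1$. Apply the rule \eqref{eq:dual} to parts (1) and (3) of Lemma \ref{lem:thin}. It gives
\[
dy^*=0,\qquad d\check a^*=ay^*+y^*a+\big(\text{terms }\bv\check b^*\bw\big).
\]
After renaming $y^*$ as $x$ and $\check a^*$ as $\hat a$, this is again \eqref{eq:shape}. The uniqueness in Lemma \ref{lem:forced} gives $N^\vee[-n]\cong R$. Dualising, $N\cong R^\vee[-n]$.
\end{proof}

\subsection{The Calabi-Yau isomorphism}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:halves}, $\Ac$ is homologically smooth and $R^\vee$ represents $\Ac^!$. In the splitting $C=R\oplus N$ of graded bimodules we have
\[
d=\begin{pmatrix}d_R&0\\ \phi&d_N\end{pmatrix}.
\]
The block $\phi$ is a bimodule map of degree $1$, and it is a chain map because $d^2=0$. So it is a morphism of DG-bimodules
\[
\phi:R\longrightarrow N[-1]\cong R^\vee[-n-1].
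\]
It induces the connecting homomorphism of the exact sequence $0\to N\to C\to R\to0$.

Now $\La$ is horizontally displaceable. An isotopy displacing the compact set $\Pi(\La)$ from itself also displaces a neighbourhood of it. For $f$ small, it therefore displaces $\Pi(\La_1)$ from $\Pi(\La_0)$. By Proposition \ref{prop:acyclic}, $C$ is acyclic, so $\phi$ is a quasi-isomorphism. By Lemma \ref{lem:sym}, $\phi\simeq\phi^\vee[-n-1]$.
\end{proof}

\section{Example: the unknot}

Let $\La\subset\R^{2n+1}$ be the standard unknot, with $n\geq2$. It has a single chord $a$, of degree $-n$, and $\partial a=0$. The generators $\hat a,y,x,\check a$ of $C$ have degrees $-n-1,-n,0,1$. We have $d_R\hat a=ax+xa$ and $d_Ny=a\check a+\check aa$.

In degrees $1$ and $-n$, the bimodule $N$ is spanned by $\check a$ and by $y$ respectively. The class of $x$ is nonzero and $\phi$ is a quasi-isomorphism, so $\phi(x)=\check a$. The chain map equation then forces $\phi(\hat a)=y$. Under the identification $N\cong R^\vee[-n]$ this reads $\phi(x)=\hat a^*$ and $\phi(\hat a)=x^*$. In this case $\phi$ is equal to its transpose.

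\end{document}
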